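\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\varep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}

\begin{document}

\title{Sharp Endpoint Estimates for the Neumann Problem\\
and the Helmholtz Decomposition in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bounded convex domain in $\R^d$, the gradient of a harmonic function with bounded
Neumann data has mean oscillation $O(|\log r|^{1-1/(d-1)!})$ at scale $r$, and this exponent
is sharp. Thus the $L^\infty$--BMO estimate holds in all convex domains if and only if $d=2$.
The same is true of the Helmholtz decomposition. We also show that the constant in the
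$L^p$ Neumann estimate is $O(p)$ as $p\to\infty$, which is optimal.
\end{abstract}

\section{Introduction}

This paper settles the endpoint $p=\infty$ of the $L^p$ Neumann problem for Laplace's equation
in convex domains. The answer is governed by the exponent
$$
\gamma=1-\frac{1}{(d-1)!}.
$$

\begin{thm}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain of diameter $R$, and let $2\le p<\infty$.
If $f\in L^p(\partial\Omega)$ has mean value zero, then the solution $u$ of the $L^2$ Neumann
problem with data $f$ satisfies
\begin{equation}\label{Lp}
\|(\nabla u)^*\|_p\le Cp\,\|f\|_p .
\end{equation}
If $f\in L^\infty(\partial\Omega)$, then for every $Q\in\partial\Omega$ and $0<r<R$ there is
$\xi\in\R^d$ such that
\begin{equation}\label{endpoint}
\left\{\fint_{B(Q,r)\cap\partial\Omega}|(\nabla u-\xi)^*_r|^p\,d\sigma\right\}^{1/p}
\le Cp\left(\log\frac{2R}{r}\right)^{\gamma}\|f\|_\infty .
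\end{equation}
The constant $C$ depends only on $d$ and the Lipschitz character of $\Omega$, and not on $p$.
\end{thm}

We write $\fint$ for an average and $\|\cdot\|_p$ for the norm of $L^p(\partial\Omega)$.
The function $(G)^*$ is the nontangential maximal function of $G$, and $(G)^*_r$ is its
version with approach regions truncated at distance $r$ from the vertex.
The solution of the $L^2$ Neumann problem is the harmonic function with
$(\nabla u)^*\in L^2(\partial\Omega)$ and $\nabla u\cdot n=f$ a.e., where $n$ is the outward
unit normal and boundary values of $\nabla u$ are nontangential limits.
By Jerison and Kenig \cite{JK}, it exists in every bounded Lipschitz domain, agrees up to a
constant with the variational solution, and satisfies $\|(\nabla u)^*\|_2\le C\|f\|_2$.

For $d=2$ we have $\gamma=0$, so (\ref{endpoint}) gives
$\|\nabla u\|_{\mathrm{BMO}(\partial\Omega)}\le C\|f\|_\infty$.
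The factor $p$ in (\ref{Lp}) is optimal. Indeed, on $(-1,1)^{d-1}\times(0,1)$ the function
$u=\operatorname{Re}(z\log z)$, $z=x_1+ix_d$, has bounded Neumann data, while $\|\nabla u\|_p\ge cp$.
The exponent $\gamma$ is optimal too.

\begin{thm}\label{sharp}
Let $d\ge3$. There exist a bounded convex domain $\Omega\subset\R^d$, a function
$f\in L^\infty(\partial\Omega)$ of mean value zero, points $Q_j\in\partial\Omega$, radii $r_j\to0$
and $c>0$ such that the solution with data $f$ satisfies
\begin{equation}\label{lower}
\inf_{\xi\in\R^d}\fint_{B(Q_j,r_j)\cap\partial\Omega}|\nabla u-\xi|\,d\sigma
\ge c\left(\log\frac1{r_j}\right)^\gamma .
\end{equation}
The same inequality holds for the averages over $B(Q_j,r_j)\cap\Omega$.
In particular, $\nabla u$ belongs neither to $\mathrm{BMO}(\partial\Omega)$ nor to $\mathrm{BMO}(\Omega)$.
\end{thm}

The $L^p$ Neumann problem is solvable for $1<p<2+\varep$ in Lipschitz domains \cite{JK,DK} and for
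$1<p<\infty$ in $C^1$ domains \cite{FJR}. In convex domains, Kim and Shen \cite{KS} obtained all
$p\in(1,\infty)$ for $d=2$ and a partial range for $d\ge3$. Geng and Shen \cite{GS} then proved
$\|(\nabla u)^*\|_p\le C_p\|f\|_p$ for all $1<p<\infty$ and all $d$, with an unspecified constant $C_p$.
Yang extended their theorem to semiconvex domains \cite{Y1} and to weighted spaces \cite{Y2};
for the Stokes system see \cite{MP} and the references there.
Theorem \ref{main} also holds in semiconvex domains (Remark \ref{semiconvex}).
Global BMO estimates for the gradient were proved in \cite{BCDS} for the Dirichlet problem and in
\cite{DYY} for the Dirichlet and Neumann problems, under conditions on the boundary that a
general convex domain does not satisfy. For convex domains, the closest result is the theorem of
Maz'ya \cite{Mazya} that $\nabla u$ is bounded when $\Delta u\in L^q$, $q>d$, and $\partial u/\partial n=0$.
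Summing a local form of that bound over dyadic scales controls the oscillation of $\nabla u$ only by the
first power of the logarithm, in every dimension. We know of no earlier improvement of that power,
and of no earlier counterexample to the BMO estimate.

The factorial arises as follows. Put $m=d-1$ and write the boundary as the graph of a convex function.
Over $L$ dyadic scales, bounded data can drive the average of $\nabla u$ up to size $L$.
Curvature resists this growth. If the set of slopes of the graph has width at least $a$ in $k$ directions
and is thin in the remaining ones, then the corresponding $k$ components of the average are damped at a rate
$ca^k$ per scale (Theorem \ref{damping}). So either these components become small, or
$a\le CL^{-1/k}$. In the second case the boundary is almost invariant in one more direction, with
enough accuracy to last for $L^{1/k}$ scales. Induction on $k$ produces the numbers
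$L^{1/m},L^{1/(m(m-1))},\dots,L^{1/m!}$ (Theorem \ref{decay}).
The example in Theorem \ref{sharp} realizes each of these losses by a nested family of cones, which
pass a large component of the gradient from one coordinate direction to the next.

Several ideas are borrowed. Convexity enters the equation through the sign of the boundary
term in Bernstein's identity, as in \cite{Mazya,GS}. Deriving a small Hessian from an almost constant
$|\nabla v|$ is familiar from the work of Cheeger and Colding \cite{CC}, and the rate $a^k$
has a counterpart in the quantitative Obata theorem \cite{CMS}. The proof of (\ref{Lp}) adapts Lerner's
sparse domination argument \cite{Lerner}; see \cite{Rosen} for sparse bounds on nontangential maximal functions.

Our local estimate also applies to the Helmholtz decomposition $\mathbf F=\nabla u+\mathbf v$, in which
$\int_\Omega\mathbf v\cdot\nabla\psi\,dx=0$ for all $\psi\in C^1(\R^d)$.
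In convex domains this decomposition is bounded on $L^p$ for $1<p<\infty$ \cite{GS}.
For fields of BMO type in smooth domains, see \cite{GG}.

\begin{thm}\label{helmholtz}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain of diameter $R$. Let $\nabla u$ be the
gradient part of $\mathbf F\in L^\infty(\Omega,\R^d)$. Then, for $x\in\overline\Omega$ and $0<r<R$,
\begin{equation}\label{H}
\inf_{\xi\in\R^d}\left\{\fint_{B(x,r)\cap\Omega}|\nabla u-\xi|^2\right\}^{1/2}
\le C\left(\log\frac{2R}r\right)^\gamma\|\mathbf F\|_{L^\infty(\Omega)},
\end{equation}
where $C$ depends only on $d$ and the Lipschitz character of $\Omega$.
For $d\ge3$ the exponent $\gamma$ cannot be lowered.
\end{thm}

\section{Estimates for the homogeneous problem}

In this section and the next, $m=d-1$, $x=(y,x_d)$, $\xi=(\xi',\xi_d)$, and
$\Omega=\{x_d>\phi(y)\}$. The function $\phi:\R^m\to\R$ is convex, $\phi(0)=0$ and $|\nabla\phi|\le M$.
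Constants depend only on $d$ and $M$. Put
$$
Z_r=\{|y|<r,\ |x_d-\phi(y)|<r\},\qquad D_r=Z_r\cap\Omega,\qquad I_r=Z_r\cap\partial\Omega,
$$
and write $[G]_D=(\fint_D|G|^2)^{1/2}$ and $[G]_r=[G]_{D_r}$.
We freely use the rescaling $\phi\mapsto\phi(s\,\cdot)/s$, which preserves the hypotheses.
Call $v\in H^1(D_r)$ a \emph{null solution} in $D_r$ if $\int_{D_r}\nabla v\cdot\nabla\psi=0$
for all $\psi\in C_0^\infty(Z_r)$. After flattening the boundary and reflecting evenly, Moser's local
bound and weak Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} apply up to $I_r$ to subsolutions
and supersolutions tested against such $\psi$.

Let $K_r$ be the set of subgradients of $\phi$ at points of $\{|y|<r\}$.
Its width
$$
\omega_r(\eta)=\sup\{(q_1-q_2)\cdot\eta:\ q_1,q_2\in K_r\},\qquad \eta\in\R^m,
$$
is a seminorm, nondecreasing in $r$. For $0\le k\le m$ define
$$
\alpha_k(r)=\min_{\dim V=m-k}\ \max\{\omega_r(\eta):\ \eta\in V,\ |\eta|\le1\},
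$$
where $V$ ranges over subspaces of $\R^m$. Note that $\alpha_m=0$.
Fix a subgradient $q_0$ of $\phi$ at $0$, and set
$$
\widehat V=\{(\eta,q_0\cdot\eta):\eta\in V\},\qquad
E_V(u,r)=\min_{\zeta\in\widehat V}\,[\nabla u-\zeta]_r .
$$
We shall consider the geometric condition
\begin{equation}\label{geom}
\dim V=m-k,\qquad \omega_1(\eta)\le\delta|\eta|\ \text{ for }\eta\in V,\qquad \alpha_{k-1}(\rho)\ge a,
\end{equation}
where $0<a\le1$ and $0<\rho\le1$. If $k=0$, the last inequality is dropped and $a=1$.
The section is devoted to the following damping estimate.

\begin{thm}\label{damping}
There are $c_0\in(0,1/2)$ and $C_0\ge4$ with the following property.
Assume (\ref{geom}) with $\delta\le c_0a$, and put $N=C_0a^{-k}$.
If $2^{2N}\rho\le r\le1$ and $v$ is a null solution in $D_r$, then
$$
E_V(v,s)\le\tfrac12[\nabla v]_r\qquad\text{for some }s\in[2^{-N}r,r/2].
$$
\end{thm}

The first lemma is a local form of the estimates in \cite{Mazya,GS}.

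\begin{lemma}\label{bernstein}
Let $v$ be a null solution in $D_r$ and $g=|\nabla v|^2$. Then
$\nabla v\in H^1(D_s)\cap L^\infty(D_s)$ for $s<r$,
\begin{equation}\label{lip}
\sup_{D_{r/2}}|\nabla v|\le C[\nabla v]_r,
\end{equation}
and, for $0\le\psi\in C_0^\infty(Z_r)$,
\begin{equation}\label{sub}
\int_{D_r}\nabla g\cdot\nabla\psi+2\int_{D_r}|\nabla^2v|^2\psi\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Take smooth convex $\phi_j\le\phi$ with $|\nabla\phi_j|\le M$ and $\phi_j\to\phi$ uniformly.
Let $U_j=Z_r\cap\{x_d>\phi_j\}$. Extend $v$ to $H^1(Z_r)$, and let $v_j$ minimize the Dirichlet
integral over $U_j$ among functions equal to $v$ on $\partial U_j\cap\partial Z_r$. Then
$$
\int_{D_r}|\nabla(v_j-v)|^2=\int_{D_r}|\nabla v_j|^2-\int_{D_r}|\nabla v|^2
\le\int_{U_j\setminus D_r}|\nabla v|^2\to0 .
$$
The function $v_j$ is smooth up to $Z_r\cap\partial U_j$, where its normal derivative vanishes.
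For $g_j=|\nabla v_j|^2$ we have $\Delta g_j=2|\nabla^2v_j|^2$, and convexity gives
$\partial g_j/\partial n\le0$ on $Z_r\cap\partial U_j$ \cite[Section 3.1]{Grisvard}.
Hence (\ref{sub}) holds for $v_j$ in $U_j$.
Moser's estimate bounds $g_j$ on compact subsets of $Z_r$ by a multiple of its integral.
Using $\psi^2$ in (\ref{sub}) gives
$\int|\nabla^2v_j|^2\psi^2\le4\int|\nabla v_j|^2|\nabla\psi|^2$.
Thus $\nabla^2v_j$ and $\nabla g_j$ are locally bounded in $L^2$, and we may let $j\to\infty$.
\end{proof}

Let $\kappa=1/(16(1+M))$. Fix $0\le\chi\in C_0^\infty(\{|y|<4\kappa\})$ with $\chi=1$ for $|y|\le3\kappa$.
For $\eta\in\R^m$, the second directional derivative $\partial_\eta^2\phi$ is a nonnegative measure.
The important feature of the next lemma is that this measure is bounded by $N^{-1}$, and not merely by $N^{-1/2}$.

\begin{lemma}\label{goodscale}
Let $v$ be a null solution in $D_r$ with $[\nabla v]_r\le1$, and let $N\ge4$. Then there are
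$s\in[2^{-N}r,r/2]$, $\xi\in\R^d$ with $|\xi|\le C_1$, and $\bar q$ in the closed convex hull of $K_s$, such that
\begin{align}
[\nabla v-\xi]_s+|\xi_d-\bar q\cdot\xi'|&\le CN^{-1/2},\label{good1}\\
s^{1-m}\int\chi(y/s)\,d(\partial^2_{\xi'}\phi)&\le CN^{-1}.\label{good2}
\end{align}
\end{lemma}

\begin{proof}
Let $M_j$ be the supremum of $g$ on $D_{2^{-j}r}$. These numbers are nonincreasing and $M_1\le C$.
So $M_j-M_{j+1}\le C/N$ for some $1\le j\le N-2$. Put $s=2^{-j-2}r$ and rescale so that $s=1$.
The function $h=M_j-g+1/N$ is a positive supersolution in $D_4$, with $\inf_{D_2}h\le C/N$.
The weak Harnack inequality gives $\|h\|_{L^{1+1/d}(D_3)}\le C/N$.
Testing with $\psi^2h^{-1/d}$, where $\psi$ is a cutoff, gives
$$
\int_{D_2}|\nabla h|^2h^{-1-1/d}\le C\int_{D_3}h^{1-1/d}.
$$
By the Cauchy--Schwarz inequality and then (\ref{sub}),
\begin{equation}\label{small}
\int_{D_2}|\nabla g|\le\frac CN,\qquad \int_{D_1}|\nabla^2v|^2\le\frac CN .
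\end{equation}
Let $\xi=\fint_{D_1}\nabla v$ and $W=\nabla v-\xi$. Poincar\'e's inequality gives $[W]_1\le CN^{-1/2}$.

Choose $\Psi\in C_0^\infty(Z_1)$ equal to $\chi(y)$ near $\partial\Omega$, with $\|\Psi\|_{C^2}\le C$.
Since $n\,d\sigma=(\nabla\phi,-1)\,dy$,
$$
\int\chi\,(\xi'\cdot\nabla\phi-\xi_d)\,dy=\int_\Omega\xi\cdot\nabla\Psi=-\int_\Omega W\cdot\nabla\Psi .
$$
This proves (\ref{good1}) with $\bar q=\int\chi\nabla\phi/\int\chi$.
Next, test the equation for $v$ with $\xi\cdot\nabla\Psi$ and with $\nabla v\cdot\nabla\Psi$. We obtain
$$
\int_\Omega\nabla^2\Psi(\nabla v,\xi)=0,\qquad
\int_\Omega\nabla^2\Psi(\nabla v,\nabla v)=-\frac12\int_\Omega\nabla g\cdot\nabla\Psi .
$$
Therefore
$$
\int_\Omega\partial_\xi^2\Psi=\int_\Omega\nabla^2\Psi(W,W)+\frac12\int_\Omega\nabla g\cdot\nabla\Psi=O(1/N).
$$
The left side equals
$\int(\xi'\cdot\nabla\phi-\xi_d)\,\partial_{\xi'}\chi\,dy=-\int\chi\,d(\partial^2_{\xi'}\phi)$,
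and (\ref{good2}) follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{damping}]
Assume $[\nabla v]_r=1$, take $s,\xi,\bar q$ from Lemma \ref{goodscale}, and rescale so that $s=1$.
Condition (\ref{geom}) persists with $\rho/s$ in place of $\rho$. For $k\ge1$ this new $\rho$ is at most $2^{-N}\le a/C_0$.
Fix $\theta\in(0,1)$. We claim that
\begin{equation}\label{claim}
\dist(\xi',V)\le\theta,
\end{equation}
provided that $c_0$ and $1/C_0$ are small in terms of $\theta$.

Suppose not. Then $k\ge1$. Let $\nu$ be a unit vector of $V\oplus\R\xi'$ orthogonal to $V$.
This space has dimension $m-k+1$, so it contains a unit vector on which $\omega_\rho\ge a$.
Hence $\omega_\rho(\nu)\ge a-\delta$, and
$$
\omega_\rho(\xi')\ge\theta(a-\delta)-C_1\delta\ge\theta a/2 .
$$
Put $e=\kappa\xi'/C_1$ and $S(y)=\phi(y+e)+\phi(y-e)-2\phi(y)$.
For each $q\in K_\rho$, the supporting plane with slope $q$ gives $\phi(\pm e)\ge\pm q\cdot e-2M\rho$. Thus
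$$
S(0)\ge\omega_\rho(e)-4M\rho\ge c\theta a .
$$
The function $S$ is $4M$-Lipschitz. Also $|S(t)-S(0)|\le4\delta|t|$ for $t\in V$ with $|t|\le\kappa$,
because all slopes in $K_1$ have inner product with $t$ within $\delta|t|$ of $q_0\cdot t$.
Let $Y=(V\oplus\R e)^\perp$, which has dimension $k-1$. After decreasing $c$,
$$
S(t+z)\ge c\theta a\qquad\text{for }t\in V,\ |t|\le\kappa,\quad z\in Y,\ |z|\le c\theta a .
$$
The second derivative of the convex function $\tau\mapsto\phi(t+z+\tau e)$ has mass at least $S(t+z)$
on $[-1,1]$, and $\chi=1$ on the corresponding segment. The coordinates $(\tau,t,z)$ have Jacobian
$\dist(e,V)\ge c\theta$. By Fubini's theorem,
$$
\int\chi\,d(\partial_e^2\phi)\ge c\theta\,(\theta a)^{k-1}\,\theta a=c\theta^{k+1}a^k .
$$
For large $C_0$ this contradicts (\ref{good2}), and (\ref{claim}) follows.

Let $\eta$ be the orthogonal projection of $\xi'$ onto $V$. Since $|(\bar q-q_0)\cdot\eta|\le C_1\delta$,
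estimates (\ref{good1}) and (\ref{claim}) give
$$
[\nabla v-(\eta,q_0\cdot\eta)]_1\le C(\theta+\delta+N^{-1/2}).
$$
Choose first $\theta$, and then $c_0$ and $C_0$, so that the right side is at most $1/2$.
\end{proof}

\section{Decay of the mean oscillation}

For $u\in H^1(D_r)$ let
$$
\mathcal R(u,r)=\sup\Big\{\Big|\fint_{D_r}\nabla u\cdot\nabla\psi\Big|:\
\psi\in C_0^\infty(Z_r),\ [\nabla\psi]_r\le1\Big\}.
$$
Call $u$ an \emph{$F$-solution} in $D_r$ if $\mathcal R(u,s)\le F$ for all $0<s\le r$. Define also
$$
\beta_r(\xi)=\sup_{q\in K_r}|q\cdot\xi'-\xi_d|,\qquad
E(u,r)=\inf_{\xi\in\R^d}\big\{[\nabla u-\xi]_r+\beta_r(\xi)\big\}.
$$
Observe that $|\xi\cdot n|\le\beta_r(\xi)$ on $I_r$, and that $\beta_r(\zeta)\le\omega_r(\zeta')$
for $\zeta\in\widehat V$. Test functions satisfy $\int|\psi(y,\phi(y))|\,dy\le\int_\Omega|\nabla\psi|$.
Hence $\xi\cdot x$ is a $\beta_r(\xi)$-solution in $D_r$, and a harmonic function whose Neumann data
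are bounded by $F$ on $I_r$ is a $CF$-solution in $D_r$.

We now prove the central estimate of the paper. Its hypothesis on $\phi$ is vacuous when $k=m$.

\begin{thm}\label{decay}
Let $0\le k\le m$, $L\ge1$ and $\alpha_k(1)\le1/L$. If $u$ is an $F$-solution in $D_1$, then
\begin{equation}\label{decay-est}
E(u,2^{-L})\le CL^{-1/k!}\big\{[\nabla u]_1+LF\big\}.
\end{equation}
\end{thm}

Projecting orthogonally onto the closure of the test functions, we can write any $u\in H^1(D_r)$ as
\begin{equation}\label{split}
u=v+w,\qquad [\nabla v]_r\le[\nabla u]_r,\qquad [\nabla w]_r=\mathcal R(u,r),
\end{equation}
where $v$ is a null solution in $D_r$. If $u$ is an $F$-solution in $D_r$, so is $w$.

\begin{lemma}\label{growth}
For $u\in H^1(D_r)$ and integers $J\ge1$,
$$
[\nabla u]_{2^{-J}r}\le C[\nabla u]_r+C\sum_{j=0}^{J-1}\mathcal R(u,2^{-j}r).
$$
In particular, an $F$-solution in $D_r$ satisfies $[\nabla u]_s\le C[\nabla u]_r+CF\log(2r/s)$ for $0<s\le r$.
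\end{lemma}

\begin{proof}
Let $u=v_j+w_j$ be the decomposition (\ref{split}) in $D_{2^{-j}r}$. In $D_{2^{-J}r}$ we have
$$
u=v_0+\sum_{j=0}^{J-2}(w_j-w_{j+1})+w_{J-1}.
$$
Each $w_j-w_{j+1}=v_{j+1}-v_j$ is a null solution in $D_{2^{-j-1}r}$.
Apply (\ref{lip}) to these functions and to $v_0$.
\end{proof}

\begin{lemma}\label{iteration}
Assume (\ref{geom}) with $\delta\le c_0a$. Let $u$ be an $F$-solution in $D_1$ with
$[\nabla u]_r\le A$ for $\rho\le r\le1$. Then, for $\rho\le r\le1$,
$$
E_V(u,r)\le Cr^{ca^k}E_V(u,1)+Ca^{-k}(F+\delta A).
$$
\end{lemma}

\begin{proof}
Put $G=F+\delta A$ and $N=C_0a^{-k}$. For $r\in[\rho,1]$, the minimizer $\zeta$ in $E_V(u,r)$ is the
projection of $\fint_{D_r}\nabla u$ onto $\widehat V$. So $|\zeta|\le A$, and $u-\zeta\cdot x$ is a $G$-solution.
Decompose it as $v+w$ by (\ref{split}). Then $[\nabla v]_r\le E_V(u,r)$, and
$[\nabla w]_s\le CG\log(2r/s)$ by Lemma \ref{growth}. By (\ref{lip}),
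\begin{equation}\label{crude}
E_V(u,s)\le CE_V(u,r)+CG\log(2r/s)\qquad\text{for all }s\le r .
\end{equation}
If $r\ge2^{2N}\rho$, Theorem \ref{damping} also gives an $s\in[2^{-N}r,r/2]$ with
$$
E_V(u,s)\le\tfrac12E_V(u,r)+CNG .
$$
Start from $r_0=1$ and repeat this step until the radius falls below $2^{2N}\rho$.
We obtain radii $r_i\ge2^{-iN}$ with $E_V(u,r_i)\le2^{-i}E_V(u,1)+CNG$.
Given $r\in[\rho,1]$, let $r_i$ be the smallest of them that is at least $r$.
Then $r_i\le2^{2N}r$, so $2^{-i}\le4r^{1/N}$. Now apply (\ref{crude}) between $r_i$ and $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{decay}]
Normalize so that $[\nabla u]_1+LF=1$. By Lemma \ref{growth}, $[\nabla u]_r\le C$ for $2^{-L}\le r\le1$.
Since $E(u,r)\le[\nabla u]_r$, we may assume that $L$ is large.
Let $V$ attain the minimum in $\alpha_k(1)$, and put $\delta=1/L$. We use induction on $k$.

If $k=0$, Lemma \ref{iteration} with $a=1$ and $\rho=2^{-L}$ gives $E_V(u,2^{-L})\le C/L$.
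The minimizer $\zeta$ has $\beta_1(\zeta)\le C/L$, and (\ref{decay-est}) follows.

Let $k\ge1$ and $\ell_0=c_0L^{1/k}\ge1$. Suppose first that $\alpha_{k-1}(2^{\ell_0-L})\le1/\ell_0$.
The induction hypothesis, rescaled to $D_{2^{\ell_0-L}}$ and with $\ell_0$ in place of $L$, gives
$$
E(u,2^{-L})\le C\ell_0^{-1/(k-1)!}\le CL^{-1/k!}.
$$

Otherwise, by halving $\ell_0$ repeatedly, we find $\ell\in[1,\ell_0]$ such that
$\alpha_{k-1}(2^{\ell-L})>1/\ell$ and
\begin{equation}\label{stop}
\text{either}\quad\ell<2\quad\text{or}\quad\alpha_{k-1}(2^{\ell/2-L})\le2/\ell .
\end{equation}
Lemma \ref{iteration} applies with $a=1/\ell$ and $\rho=2^{\ell-L}\le2^{-L/2}$, because $\ell\le c_0L$. It gives
$$
E_V(u,\rho)\le Ce^{-cL/\ell^k}+C\ell^k/L\le C\ell^k/L .
$$
Let $\zeta$ be the minimizer and $w=u-\zeta\cdot x$. Then $\beta_1(\zeta)\le C/L$, so $w$ is a $(C/L)$-solution.
By Lemma \ref{growth}, $[\nabla w]_r\le C\ell^k/L$ for $2^{-L}\le r\le\rho$.
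If $\ell<2$, this gives $E(w,2^{-L})\le C/L$.
In the other case of (\ref{stop}), apply the induction hypothesis to $w$ in $D_{2^{\ell/2-L}}$,
with $\ell/2$ in place of $L$. Since $\ell\le L^{1/k}$ and $k\ge1/(k-1)!$, we obtain
$$
E(w,2^{-L})\le C\ell^{-1/(k-1)!}\,\frac{\ell^k}L\le CL^{-1/k!}.
$$
In both cases $E(u,2^{-L})\le E(w,2^{-L})+\beta_1(\zeta)\le CL^{-1/k!}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first pass from solid averages to nontangential maximal functions, still above a convex graph.
For a cube $P\subset\R^m$ with center $y_P$ and diameter $r_P$, let $D_P$, $D_P^*$ and $I_P^*$ be the sets
$D_{r_P}$, $D_{2r_P}$ and $I_{2r_P}$ centered at $(y_P,\phi(y_P))$. For $y\in P$ put
$$
\mathcal G_Pu(y)=\sup\{[\nabla u]_{D_S}:\ S\text{ is a dyadic subcube of }P,\ y\in S\}.
$$
If $u$ is harmonic, the mean value property gives
\begin{equation}\label{nt}
(\nabla u)^*_{cr_P}(y,\phi(y))\le C\,\mathcal G_Pu(y).
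\end{equation}

\begin{lemma}\label{sparse}
Let $u\in H^1(D_P^*)$ be harmonic with Neumann data $f$ on $I_P^*$. Then, for $4\le p<\infty$,
$$
\Big\{\fint_P(\mathcal G_Pu)^p\,dy\Big\}^{1/p}\le C[\nabla u]_{D_P^*}+Cp\Big\{\fint_{I_P^*}|f|^p\,d\sigma\Big\}^{1/p}.
$$
\end{lemma}

\begin{proof}
For a dyadic subcube $S$ of $P$, let $f_S=(\fint_{I_S^*}|f|^2)^{1/2}$.
Let $w_S$ solve the $L^2$ Neumann problem in $D_S^*$ with data $f$ on $I_S^*$ and the compatible
constant on the rest of the boundary. The Lipschitz character of $D_S^*$ is controlled by $M$.
So, by the energy estimate and \cite{JK},
$$
[\nabla w_S]_{D_S^*}\le Cf_S,\qquad\int_{\partial D_S^*}|(\nabla w_S)^*|^2\,d\sigma\le Cf_S^2|S| .
$$
For a proper dyadic subcube $S'$ of $S$, each vertical segment of $D_{S'}^*$ lies in the approach
region of $D_S^*$ at its foot, if the aperture is large. Hence
$[\nabla w_S]^2_{D_{S'}^*}\le C\fint_{I_{S'}^*}|(\nabla w_S)^*|^2$.
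Select the maximal proper dyadic subcubes $S'$ for which
$$
[\nabla w_S]_{D_{S'}^*}+f_{S'}>C_2f_S .
$$
For large $C_2$ their total measure is at most $|S|/2$, by the weak type bound for the
Hardy--Littlewood maximal operator $\mathcal M$.
Comparison with the parent cube gives $[\nabla w_S]_{D_{S'}^*}+f_{S'}\le Cf_S$ for each selected cube.
Since $w_S-w_{S'}$ is a null solution in $D_{S'}^*$, estimate (\ref{lip}) gives
$|\nabla(w_S-w_{S'})|\le Cf_S$ in $D_{S'}$. Consequently
$$
\mathcal G_Sw_S\le Cf_S+\sum_{S'}\mathbf 1_{S'}\,\mathcal G_{S'}w_{S'}\qquad\text{on }S .
$$
Iterate this inequality, starting from $P$, and apply (\ref{lip}) to $u-w_P$. We get
$$
\mathcal G_Pu\le C[\nabla u]_{D_P^*}+C\sum_{S\in\mathcal S}f_S\mathbf 1_S\qquad\text{a.e. on }P,
$$
where the cubes $S\in\mathcal S$ contain disjoint sets of measure at least $|S|/2$.

Regard $f$ as a function of $y$, extended by zero outside $I_P^*$. Let $\mathcal M_P$ be the dyadic
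maximal operator on $P$, whose norm on $L^{p'}$ is at most $p$. For $h\ge0$,
$$
\sum_{S\in\mathcal S}f_S\int_Sh\le C\int_P\{\mathcal M(f^2)\}^{1/2}\,\mathcal M_Ph
\le Cp\,\|f\|_{L^p}\|h\|_{L^{p'}} .
$$
Here we used that $\mathcal M$ is bounded on $L^{p/2}$ uniformly for $p\ge4$. The lemma follows by duality.
\end{proof}

Now let $\Omega$ be a bounded convex domain, scaled so that $R=1$.
There is $r_0>0$, controlled by the Lipschitz character, with the following property.
Each boundary point can be moved to the origin by a rigid motion after which $\Omega$ coincides in
$Z_{r_0}$ with a domain of the kind considered in Section 2. Also $\|\nabla u\|_{L^2(\Omega)}\le C\|f\|_2$.

For $p\ge4$, estimate (\ref{Lp}) follows from Lemma \ref{sparse}, (\ref{nt}) and a finite covering of the boundary.
The parts of the approach regions at distance at least $cr_0$ from their vertices are handled by interior estimates.
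Interpolation with the $L^2$ estimate gives (\ref{Lp}) for $2\le p\le4$.

In proving (\ref{endpoint}) we may assume that $p\ge4$, $\|f\|_\infty=1$ and $Q=0$.
We may also assume that $r\le cr_0$, since otherwise (\ref{Lp}) allows us to take $\xi=0$.
Let $P$ be a cube centered at $0$ with $r_P=C_3r$, where $C_3$ is large, and define $L\ge1$ by $2r_P=2^{-L}r_0$.
The function $u$ is a $C$-solution in $D_{r_0}$. Theorem \ref{decay} with $k=m$ provides $\xi$ such that
$$
[\nabla u-\xi]_{D_P^*}+\|\xi\cdot n\|_{L^\infty(I_P^*)}\le CL^{1-1/m!}=CL^\gamma .
$$
The harmonic function $u-\xi\cdot x$ has Neumann data $f-\xi\cdot n$.
Applying Lemma \ref{sparse} and (\ref{nt}) to it gives (\ref{endpoint}). \qed

\section{Proof of Theorem \ref{sharp}}

Let $m\ge2$. We first build an example for a fixed number of scales. For small $b>0$ put
$$
b_k=b^{(k-1)!}\quad(2\le k\le m+1),\qquad L=1/b_{m+1}=b^{-m!},\qquad\varep=L^{-2},
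$$
so that $b_2=b$ and $b_{k+1}=b_k^k$. Define $\Phi_1(y)=6(b|y_2|+\varep|y|)$ and, for $2\le k\le m$,
$$
\Phi_k(y)=6^k\Big(\max\big\{|y_1|+\dots+|y_{k-1}|,\ b_k|y_k|\big\}+b_{k+1}|y_k+y_{k+1}|+\varep|y|\Big),
$$
where the middle term is omitted if $k=m$. These functions are convex, even and homogeneous of degree one.
Their Lipschitz constants are at most $M=M(d)$, and they satisfy
\begin{equation}\label{nest}
\Phi_k(y)\ge\varep|y|,\qquad\Phi_{k-1}\le\tfrac12\Phi_k .
\end{equation}

Let $\tau_2,\dots,\tau_m\in(0,1]$ be constants, to be chosen later. Put $s_m=1$ and, for $k=m,\dots,2$,
$$
N_k=\lfloor\tau_k/b_{k+1}\rfloor,\qquad t_k=2^{-N_k}s_k,\qquad s_{k-1}=\varep^3t_k .
$$
Then $s_1\ge2^{-CL}$. Define
$$
\phi=\max\big\{\Phi_1,\ \Phi_2-\varep^2t_2,\ \dots,\ \Phi_m-\varep^2t_m\big\}.
$$
This function is convex and even, and $0\le\phi\le\Phi_m$.
For $|y|\le2s_k$ the terms with index greater than $k$ are negative, since $\varep^2t_{k+1}=s_k/\varep$.
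Together with (\ref{nest}), this shows that $\phi=\Phi_1$ for $|y|\le2s_1$, and that for $k\ge2$
\begin{equation}\label{cone}
\phi=\Phi_k-\varep^2t_k\qquad\text{for }2\varep t_k\le|y|\le2s_k .
\end{equation}
On the graph of $\phi$, let $f=L^{-1}\sgn y_m$ for $\varep t_m<|y|<1$, and let $f=0$ elsewhere.

\begin{thm}\label{model}
The $\tau_k$ can be chosen, depending only on $d$, so that the following holds for all small $b$.
Let $u\in H^1(D_1)$ be harmonic, with Neumann data $f$ on $I_1$ in the weak and nontangential senses,
and suppose that $[\nabla u]_1\le b_m$. Then, for every $\xi\in\R^d$,
$$
\fint_{D_{s_1}}|\nabla u-\xi|\,dx\ge cb\qquad\text{and}\qquad\fint_{I_{s_1}}|\nabla u-\xi|\,d\sigma\ge cb,
$$
where $c>0$ depends only on $d$.
\end{thm}

In the next two lemmas the constants depend only on $d$, and not on the $\tau_k$.
Take $q_0=0$ and $V_k=\operatorname{span}(e_k,\dots,e_m)$, and write
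$$
\zeta_i(r)=\fint_{D_r}\partial_iu\quad(1\le i\le m),\qquad\zeta^k(r)=\sum_{i=k}^m\zeta_i(r)e_i .
$$
It is convenient to set $\zeta_{m+1}\equiv-1$.
Since $u$ is a $(C/L)$-solution, Lemma \ref{growth} gives $[\nabla u]_r\le C$ for $s_1\le r\le1$.

\begin{lemma}\label{follow}
For $2\le k\le m$,
\begin{align}
[\nabla u-\zeta^k(r)]_r&\le Cb_k\qquad\text{for }t_k\le r\le s_k,\label{follow1}\\
[\nabla u-\zeta^k(t_k)]_{s_{k-1}}&\le Cb_k\log(1/b).\label{follow2}
\end{align}
\end{lemma}

\begin{proof}
Each of $\Phi_1,\dots,\Phi_k$ is $Cb_k$-Lipschitz in the directions of $V_k$. Hence
\begin{equation}\label{thin}
\omega_{s_k}(\eta)\le Cb_k|\eta|\qquad\text{for }\eta\in V_k .
\end{equation}
Every subspace of dimension $m-k+2$ contains a unit vector $\eta\in\operatorname{span}(e_1,\dots,e_{k-1})$.
Taking subgradients at $\pm t_k\eta/2$ and using (\ref{cone}), we get $\omega_{t_k}(\eta)\ge2\Phi_k(\eta)\ge1$.
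So $\alpha_{k-2}(t_k)\ge1$. Apply Lemma \ref{iteration} in $D_{s_k}$, with $k-1$ in place of $k$, $a=1$ and $\delta=Cb_k$.
It gives (\ref{follow1}), provided that $E_{V_k}(u,s_k)\le b_k$.
Then (\ref{follow2}) follows from (\ref{thin}) and Lemma \ref{growth}.

The proviso holds for $k=m$ by hypothesis. For $k<m$ it follows from (\ref{follow2}) at the index $k+1$,
because $V_{k+1}\subset V_k$ and $Cb_{k+1}\log(1/b)\le b_k$.
\end{proof}

\begin{lemma}\label{drift}
Fix $2\le k\le m$, and let $i\in\{k,k+1\}$ with $i\le m$. There are a number $\lambda_k\in[c,C]$ and functions
$\Lambda_i(r)=\zeta_i(r)+O(b_k)$ on $[t_k,s_k]$ such that, for $2t_k\le r\le s_k$,
\begin{align}
\Lambda_i(r/2)-\Lambda_i(r)&=O(b_{k+1}),\label{drift1}\\
\Lambda_k(r/2)-\Lambda_k(r)&=-b_{k+1}\big\{\lambda_k\zeta_{k+1}(r)+O(|\zeta_k(r)|+b_k)\big\}.\label{drift2}
\end{align}
\end{lemma}

\begin{proof}
Move the origin to $(0,-\varep^2t_k)$, and let $\Gamma=\{x_d>\Phi_k(y)\}$.
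Fix a smooth nonincreasing function $\varphi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in
$[0,c]$ for a small $c=c(d)$. Put $\varphi_r(x)=\varphi(|x|/r)$. For $x\ne0$,
$$
\Delta\big(x_i|x|^{-d}\varphi_r\big)=x_ih_r(|x|),\qquad
h_r(\varrho)=\varrho^{-d-1}\Big(\varrho^{d+1}\big(\varrho^{-d}\varphi(\varrho/r)\big)'\Big)'.
$$
The function $h_r$ is supported where $\varrho\approx r$. It satisfies $|h_r|\le Cr^{-d-2}$ and
$\int_0^\infty h_r\varrho^{d+1}d\varrho=d$. By (\ref{cone}), on the annuli that occur below $\Omega$ coincides
with $\Gamma$, and the portions of $\Omega$ in these annuli lie in $D_{r/2}$.

By (\ref{thin}), the function $u-\zeta^k(r)\cdot x$ has Neumann data $O(b_k)$ on $I_r$.
So (\ref{follow1}), Poincar\'e's inequality and Moser's estimate give
\begin{equation}\label{expand}
u=\text{const}+\sum_{j=k}^m\zeta_j(r)x_j+O(b_kr)\qquad\text{in }D_{r/2}.
\end{equation}
The constant contributes nothing to the integrals below, because $\Phi_k$ is even.

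Let $\Phi^0=6^k(|y_1|+\dots+|y_{k-1}|)$ and $\Gamma^0=\{x_d>\Phi^0\}$. Then $|\Phi_k-\Phi^0|\le Cb_k|y|$,
and $\Gamma^0$ is invariant under orthogonal transformations of $(y_k,\dots,y_m)$. Hence
$\int_{\Gamma^0}x_ix_jh_r=\varkappa\delta_{ij}$ for $k\le i,j\le m$, where
$\varkappa=d\int_{\Gamma^0\cap\mathbb S^{d-1}}x_m^2>0$. By (\ref{expand}),
$$
\Lambda_i(r):=\frac1\varkappa\int_\Gamma u\,x_ih_r\,dx=\zeta_i(r)+O(b_k).
$$

Let $\mu=|x|^{-d}(\varphi_r-\varphi_{r/2})\ge0$. Being radial, $\mu$ has zero normal derivative on $\partial\Gamma$.
Green's formula for $u$ and $x_i\mu$ therefore gives
\begin{equation}\label{green}
\varkappa\{\Lambda_i(r/2)-\Lambda_i(r)\}=\int_{\partial\Gamma}\mu fx_i\,d\sigma-\int_{\R^m}\mu\,u\,\partial_i\Phi_k\,dy,
\end{equation}
where $\mu$ and $u$ are evaluated at $(y,\Phi_k(y))$.
The first integral vanishes if $k<m$. If $k=m$, it equals $b_{m+1}\int_{\partial\Gamma}\mu|x_m|\,d\sigma$,
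and this last integral lies in $[c,C]$ and is independent of $r$.

The part of $\{|y|<r\}$ where $b_k|y_k|>|y_1|+\dots+|y_{k-1}|$ has measure $O(b_k^{k-1}r^m)$.
Since $b_k^k=b_{k+1}$, it follows that
\begin{equation}\label{L1}
\int_{|y|<r}|\partial_i\Phi_k|\,dy\le Cb_{k+1}r^m .
\end{equation}
By (\ref{expand}) and (\ref{L1}), the second integral in (\ref{green}) equals
$$
\sum_{j=k}^mA_{ij}\zeta_j(r)+O(b_kb_{k+1}),\qquad
A_{ij}=\int\mu\,y_j\,\partial_i\Phi_k\,dy=O(b_{k+1}).
$$
This proves (\ref{drift1}), and also (\ref{drift2}) for $k=m$.

Let $k<m$. For $j\ge k+2$ we have $A_{kj}=0$, since $\Phi_k$ is even in $y_j$.
In $A_{k,k+1}$, replace $\mu$ by $\mu^0(y)=\mu(y,\Phi^0(y))$. By (\ref{L1}) the error is $O(b_kb_{k+1})$.
The maximum in the definition of $\Phi_k$ does not involve $y_{k+1}$, so it now contributes zero.
The term $\varep|y|$ contributes $O(\varep)$, and $\varep\le b_kb_{k+1}$. What remains is
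$$
6^kb_{k+1}\int\mu^0y_{k+1}\sgn(y_k+y_{k+1})\,dy=\frac{6^k}2\,b_{k+1}\int\mu^0|y_k+y_{k+1}|\,dy .
$$
The last integral is a positive constant independent of $r$ and $b$. This gives (\ref{drift2}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{model}]
Write $o(1)$ for quantities that tend to zero with $b$.
We show by descending induction that $|\zeta_k(t_k)|\ge\sigma_k$ for $2\le k\le m$, where $\sigma_k>0$
depends only on $d$. Put $\sigma_{m+1}=1$. At the scale $s_k$ we have
$$
\zeta_k(s_k)=o(1),\qquad|\zeta_{k+1}(s_k)|\ge\sigma_{k+1}-o(1).
$$
For $k=m$ this follows from the hypothesis on $u$. For $k<m$ it follows from the induction hypothesis
and (\ref{follow2}) at the index $k+1$. Since $N_kb_{k+1}=\tau_k+o(1)$, estimate (\ref{drift1}) gives
$$
|\zeta_k(r)|+|\zeta_{k+1}(r)-\zeta_{k+1}(s_k)|\le C\tau_k+o(1)
$$
for $r=2^{-j}s_k$, $0\le j\le N_k$. Summing (\ref{drift2}) over these scales, we obtain
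$$
|\zeta_k(t_k)|\ge c\tau_k\sigma_{k+1}-C\tau_k^2-o(1).
$$
Taking $\tau_k$ to be a small multiple of $\sigma_{k+1}$ completes the induction.

Put $\zeta=\zeta^2(t_2)$. By (\ref{follow2}), $[\nabla u-\zeta]_{s_1}=o(1)$.
The Neumann data of $u-\zeta\cdot x$ are $O(b)$ on $I_{s_1}$, so Lemma \ref{sparse} and (\ref{nt}) also give
$\fint_{I_{cs_1}}|\nabla u-\zeta|=o(1)$.
Let $X$ be either average in the statement. We may assume that $X\le b$.
Then $\xi=\zeta+o(1)$, so $|\xi|\le C$ and $|\xi_2|\ge\sigma_2/2$.
Since $f=0$ on $I_{s_1}$, for $\psi\in C_0^\infty(Z_{s_1})$ we have
$$
\int\psi\,(\xi'\cdot\nabla\Phi_1-\xi_d)\,dy=\int_\Omega(\xi-\nabla u)\cdot\nabla\psi\,dx
=\int_{\partial\Omega}\psi\,(\xi-\nabla u)\cdot n\,d\sigma .
$$
Take for $\psi$ a nonnegative bump function at scale $s_1$ supported in $\{\pm y_2>0\}$.
This gives $|\pm6b\xi_2-\xi_d|\le CX+C\varep$ for both signs. Subtracting, we find $X\ge cb$.
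\end{proof}

It remains to place infinitely many of these examples on one boundary.
For $j\ge j_0$, with $j_0$ large, let $\phi_j,f_j,L_j$ be the objects above for $b=4^{-j}$.
Put $\rho_j=c_14^{-j}$, with $c_1$ small.
Let $T_j$ be the rotation through the angle $2^{-j}$ in the $(x_m,x_d)$-plane about the point $e_d$. Set
$$
\Omega_j=T_j\{x_d>\rho_j\phi_j(y/\rho_j)\},\qquad Q_j=T_j(0),
$$
and let $\Omega$ be the interior of $B(e_d,2)\cap\bigcap_j\Omega_j$.
All the $\Omega_j$ contain a fixed ball centered at $e_d$, so $\Omega$ is a bounded convex domain.

If $i\ne j$, then $T_i^{-1}Q_j=\pm(\sin\theta)e_m+(1-\cos\theta)e_d$, where
$\theta=|2^{-i}-2^{-j}|\ge\frac12\max(2^{-i},2^{-j})$.
Since $\phi_i(te_m)\le C4^{-i}|t|$, the height of this point above the $i$-th graph is at least
$$
1-\cos\theta-C4^{-i}\theta\ge c\theta^2\ge c4^{-j-1}.
$$
Hence, after decreasing $c$, the domain $\Omega$ coincides with $\Omega_j$ in $B_j=B(Q_j,c4^{-j})$,
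and these balls are disjoint. For small $c_1$, the map $x\mapsto T_j(\rho_jx)$ sends the set $Z_1$ of
$\phi_j$ into $B_j$. Use this map to transfer $L_jf_j$ to $\partial\Omega\cap B_j$, and let $f$ be the sum
of the transferred functions. Then $|f|\le1$. Each summand has integral zero, since $\phi_j$ is even and $f_j$ is odd.

Let $u$ be the solution with data $f$. Lemma \ref{growth}, applied at $Q_j$, gives
$[\nabla u]_{B_j\cap\Omega}\le Cj$. So $u_j(x)=u(T_j(\rho_jx))/(\rho_jL_j)$ satisfies
$[\nabla u_j]_1\le Cj/L_j\le b_m$, because $b_mL_j\ge L_j^{1/2}\ge4^j$.
Thus Theorem \ref{model} applies to $u_j$. With $r_j=C\rho_js_1$, both mean oscillations of $\nabla u$ in
$B(Q_j,r_j)$ are at least $cbL_j=cL_j^\gamma$. Since $\log(1/r_j)\le CL_j$, Theorem \ref{sharp} follows. \qed

\section{Proof of Theorem \ref{helmholtz}}

Normalize so that $R=1$ and $\|\mathbf F\|_{L^\infty}=1$.
We have $\int_\Omega\nabla u\cdot\nabla\psi=\int_\Omega\mathbf F\cdot\nabla\psi$ for all $\psi\in H^1(\Omega)$.
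So $\|\nabla u\|_{L^2(\Omega)}\le C$, and $u$ is a $1$-solution in $D_{r_0}$ at each boundary point.
Theorem \ref{decay} with $k=m$ gives (\ref{H}) for balls centered on $\partial\Omega$,
and hence whenever $t=\dist(x,\partial\Omega)\le2r$.

Suppose that $t>2r$. In $B(x,t)$, write $u$ as a harmonic function plus the Newtonian potential of
$\operatorname{div}(\mathbf F\mathbf 1_{B(x,t)})$. By the Calder\'on--Zygmund theory, the gradient of this
potential has BMO norm at most $C$. By interior estimates for the harmonic part,
$$
\inf_\xi[\nabla u-\xi]_{B(x,r)}\le C\inf_\xi[\nabla u-\xi]_{B(x,t)}+C\le C\big(\log(2/t)\big)^\gamma .
$$
This completes the proof of (\ref{H}).

For sharpness, take $\Omega$, $f$ and $u$ from Theorem \ref{sharp}. The trace and Poincar\'e inequalities
give $|\int_{\partial\Omega}f\psi\,d\sigma|\le C\|\nabla\psi\|_{L^1(\Omega)}$. By the Hahn--Banach theorem
there is $\mathbf F\in L^\infty(\Omega,\R^d)$ with
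$\int_\Omega\mathbf F\cdot\nabla\psi=\int_{\partial\Omega}f\psi\,d\sigma$ for all $\psi\in W^{1,1}(\Omega)$.
The gradient part of $\mathbf F$ is $\nabla u$, which satisfies the solid version of (\ref{lower}). \qed

\begin{remark}
Theorem \ref{decay} also refines Maz'ya's theorem. Suppose that $\|\Delta u\|_{L^q(\Omega)}\le1$ for some $q>d$,
and that $\partial u/\partial n=0$. Then $|\nabla u|\le C$ by \cite{Mazya}. By the Sobolev inequality,
$u$ is a $Ct^{1-d/q}$-solution in $D_t$. Applying Theorem \ref{decay} between the scales $t=\sqrt r$ and $r$, we get
$$
\inf_\xi[\nabla u-\xi]_{B(Q,r)\cap\Omega}\le C\big(\log(1/r)\big)^{-1/(d-1)!}
$$
for small $r$, uniformly in $Q\in\partial\Omega$.
\end{remark}

\begin{remark}\label{semiconvex}
Estimates (\ref{Lp}), (\ref{endpoint}) and (\ref{H}) remain true in semiconvex domains, that is, when
$\phi+\nu|y|^2$ is convex in each chart for some $\nu\ge0$. The constant then depends also on $\nu R$.

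To see this, let $\Theta(x)=(y,x_d+\nu|y|^2)$. This map preserves volume and sends $D_r$ onto the
corresponding set for a convex graph. Also $\nabla\Theta=I+O(r)$ on $D_r$. So $\tilde u=u\circ\Theta^{-1}$ satisfies
$$
\mathcal R(\tilde u,r)\le C\mathcal R(u,r)+Cr[\nabla u]_r .
$$
Lemma \ref{growth} for $\tilde u$ and the discrete Gronwall inequality show that Lemma \ref{growth} holds for $u$.
Applied at every boundary point and combined with interior estimates, it gives (\ref{lip}), which is the only
consequence of convexity used in Lemma \ref{sparse}.
It also shows that if $u$ is an $F$-solution in $D_{r_0}$, then $\tilde u$ is a $C(F+[\nabla u]_{r_0})$-solution.
So Theorem \ref{decay} applies to $\tilde u$. Returning to the original variables changes
$[\nabla u-\xi]_r$ and $\xi\cdot n$ by $O(r\log(1/r))(F+[\nabla u]_{r_0})$, and the proofs conclude as before.
\end{remark}

\end{document}
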